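\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{ftheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{conv}[theorem]{Convention}
\newtheorem{hyp}[theorem]{Hypothesis}
\newtheorem{disc}[theorem]{Discussion}

\newcommand{\tlf}{\triangleleft}
\newcommand{\tleq}{\trianglelefteq}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\rstr}{\upharpoonright}
\newcommand{\cat}{{}^\smallfrown}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}}

\title{A short proof that $SOP_2$ characterizes $\tlf^*$-maximality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Malliaris and Shelah that, under instances of GCH, the maximal theories in the interpretability order $\tlf^*$ are those with $SOP_2$. First, we show in ZFC that $SOP_2$ implies maximality, using one interpolation lemma in a model of arithmetic. This needs neither cofinality spectrum problems nor indiscernibles. Second, we prove the converse, due to D\v{z}amonja--Shelah and Shelah--Usvyatsov, by omitting types. Along the way we recover the characterization of saturated models of Peano arithmetic by symmetric cuts.
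\end{abstract}

\maketitle

In \cite{MS2}, Malliaris and Shelah applied the cofinality spectrum problems of \cite{MS1} to identify the top class of the interpretability order. The present paper gives a simpler proof of both directions of their theorem.

\begin{ftheorem}[Theorem \ref{t:main}]
Every theory with $SOP_2$ is $\tlf^*$-maximal. If $2^\kappa=\kappa^+$ for arbitrarily large regular $\kappa$, then every $\tlf^*$-maximal theory has $SOP_2$.
\end{ftheorem}

We know of two earlier routes to the first assertion. The original one rests on the central theorem of \cite{MS1}, that upper bounds in trees rule out small cuts. Ulrich streamlined that theorem in \cite{U1}, which is the closest work to ours; see also \cite{U2}. The second route combines Chernikov's recent theorem $SOP_2=SOP_3$ \cite{Ch}, which uses treetop indiscernibles, with the maximality of $SOP_3$ \cite{Sh500,SU}. Both routes also need Shelah's argument that filling cuts gives full saturation.

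Here we pass directly from trees to saturation.

\begin{ftheorem}[Theorem \ref{t:compact}]
Let $N$ be a model of Peano arithmetic, possibly in a larger vocabulary, with full induction. If every chain of fewer than $\lambda$ coded sequences has an upper bound, then $N$ realizes every type of cardinality less than $\lambda$.
\end{ftheorem}

The statement is essentially known from \cite{MS1,U1}. What is new is the proof, in which a single lemma replaces the four constructions of paths through trees in \cite{U1}. Discussion \ref{d:compare} makes the comparison precise. Another theorem of \cite{MS2} follows quickly, as does its version for bounded arithmetic.

\begin{ftheorem}[Theorem \ref{t:pa}]
For uncountable $\lambda$, a model of Peano arithmetic is $\lambda$-saturated exactly when its order has cofinality at least $\lambda$ and has no $(\kappa,\kappa)$-cut with $\kappa<\lambda$.
\end{ftheorem}

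The second assertion of the main theorem is quoted in \cite{MS2} from \cite{DS,SU}. We prove it in \S\ref{s:converse}. Beyond elementary model theory, the only result quoted in the proof of the main theorem is the existence of indiscernible trees, Fact \ref{f:model}, and it is needed only for this converse.

A reader who wants only the maximality of $SOP_2$ needs \S\S\ref{s:back}--\ref{s:max}. Section \ref{s:converse} depends only on \S\ref{s:back} until its last statement. We do not treat the results of \cite{MS2} on abstract cofinality spectrum problems or on higher formulas.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Background on interpretability and trees}\label{s:back}

Theories are complete and first order. They need not be countable. We write $\tau(T)$ for the vocabulary of $T$, and $|T|=|\tau(T)|+\aleph_0$. An \emph{interpretation} of $T$ in $T_*$ is a list of formulas which define, in each $N\models T_*$, a model of $T$ on a subset of $N$. We call this model the \emph{$T$-part} of $N$.

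\begin{defn}[{\cite[Definition 1.2]{DS}}]
We write $T_0\tlf^*_\lambda T$ if some theory $T_*$ with $|T_*|<\lambda$ interprets $T_0$ and $T$ in such a way that, whenever the $T$-part of a model of $T_*$ is $\lambda$-saturated, so is its $T_0$-part.\footnote{The bound on $|T_*|$ belongs to the definition in \cite{DS}, to which \cite{MS2} refers. It is not repeated in the 2015 version of \cite{MS2}.} We write $T_0\tlf^*T$ if this holds for all sufficiently large regular $\lambda$. The theory $T$ is \emph{$\tlf^*$-maximal} if $T_0\tlf^*T$ for every $T_0$.
\end{defn}

Sequences are ordered by the initial segment relation $\tleq$, and $\lg$ denotes length.

\begin{defn}[\cite{DS}]
$T$ has $SOP_2$ if there are a formula $\varphi(x,y)$, with $x,y$ finite tuples, and parameters $a_\eta$ $(\eta\in2^{<\omega})$ in a model of $T$, such that the formulas $\varphi(x,a_\eta)$ are jointly consistent along each branch, while any two with incomparable indices are inconsistent. Otherwise $T$ is $NSOP_2$.
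\end{defn}

Replacing each entry $k$ by the word $0^k1$ embeds $\omega^{<\omega}$ in $2^{<\omega}$ as a partial order. So either tree may be used in this definition.

\begin{conv}
$PA^*$ is Peano arithmetic in any vocabulary extending that of arithmetic, with induction for all formulas. In a model $N$ of $PA^*$, \emph{sequences} and \emph{coded sets} are those which are coded in $N$ and finite in the sense of $N$. We put $s(i)=0$ for $i\geq\lg(s)$.

Definable means definable with parameters. A \emph{type} is a finitely satisfiable set of formulas with parameters. A model is \emph{$\lambda$-compact} if it realizes all types of cardinality less than $\lambda$. For uncountable $\lambda$ larger than the vocabulary, this is the same as $\lambda$-saturated.
\end{conv}

\begin{defn}[after \cite{MS1}]
A model of $PA^*$ has \emph{$\lambda$-treetops} if any family of fewer than $\lambda$ pairwise comparable sequences has a common extension.
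\end{defn}

\section{From treetops to saturation}\label{s:core}

In this section we prove:

\begin{theorem}\label{t:compact}
If $N\models PA^*$ has $\lambda$-treetops, then $N$ is $\lambda$-compact.
\end{theorem}

We use induction on the cardinality of a type. So it suffices to realize types of cardinality $\theta$ under the following assumption.

\begin{hyp}
$N\models PA^*$ has $\lambda$-treetops, $\aleph_0\leq\theta<\lambda$, and $N$ is $\theta$-compact.
\end{hyp}

The whole argument takes place at one cut. By $\theta$-compactness, choose strictly increasing elements $u_\alpha$ $(\alpha<\theta)$ with $u_0=0$, and let
\[ J=\bigcup_{\alpha<\theta}[0,u_\alpha). \]
The zero sequences of lengths $u_\alpha$ have a common extension, so $J\neq N$. As $J$ is closed under successor, $N\setminus J$ has no least element. Choose strictly decreasing elements $v_j$ $(j<\kappa)$ coinitial in $N\setminus J$, with $\kappa$ infinite and regular. The least number principle gives \emph{overspill}: a definable set containing $J$ contains $v_j$ for all large $j$.

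\begin{lemma}[Interpolation]\label{l:interp}
Let $X_{\alpha\beta}$ $(\alpha<\beta<\theta)$ be definable subsets of $N$. Suppose that $X_{\alpha\beta}\subseteq X_{\alpha\beta'}$ for $\beta<\beta'$, and that for each $\beta$ the family $\{X_{\alpha\beta}:\alpha<\beta\}$ has the finite intersection property. Then there is a sequence $s$ such that
\[ s(i)\in X_{\alpha\beta}\quad\text{whenever }u_\alpha\leq i<u_\beta. \]
\end{lemma}

\begin{proof}
Let $s_0$ be empty. For $0<\beta<\theta$, recursively choose a sequence $s_\beta$ of length $u_\beta$ such that, for each $\alpha<\beta$,
\[ s_\alpha\tleq s_\beta\quad\text{and}\quad s_\beta(i)\in X_{\alpha\beta}\text{ for all }i\in[u_\alpha,u_\beta). \]
These are fewer than $\theta$ first-order conditions, so we need only satisfy those with $\alpha$ in a given finite nonempty set $F$. To do this, take $s_{\max F}$ and pad it to length $u_\beta$ with an element of $\bigcap_{\alpha\in F}X_{\alpha\beta}$. The old entries meet the conditions because $X_{\alpha\beta}$ increases with $\beta$. Finally, treetops gives a common extension $s$ of all the $s_\beta$.
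\end{proof}

\begin{cor}\label{c:conv}
For every type $p(x)$ of cardinality at most $\theta$ there are $z_j\in N$ $(j<\kappa)$ which \emph{converge} to $p$: each formula of $p$ holds of $z_j$ for all large $j$.
\end{cor}

\begin{proof}
List the sets defined by formulas of $p$ as $X_\alpha$ $(\alpha<\theta)$. Apply Lemma \ref{l:interp} with $X_{\alpha\beta}=X_\alpha$. For each $\alpha$, the set $\{i: i<u_\alpha\text{ or }s(i)\in X_\alpha\}$ contains $J$. By overspill, the elements $z_j=s(v_j)$ are as required.
\end{proof}

This will realize $p$ once we know that $\kappa>\theta$.

\begin{claim}\label{c:equal}
$\kappa\neq\theta$.
\end{claim}

\begin{proof}
Otherwise apply Lemma \ref{l:interp} to the intervals $X_{\alpha\beta}=[v_\beta,v_\alpha]$. Then $s(i)\notin J$ for all $i\in J$, and $s(u_\alpha)\leq v_\alpha$ for all $\alpha$. So the definable set $\{d:s(i)>d\text{ for all }i\leq d\}$ contains $J$ but no $v_\alpha$, contrary to overspill.
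\end{proof}

\begin{claim}\label{c:less}
$\kappa\geq\theta$.
\end{claim}

\begin{proof}
Suppose $\kappa<\theta$. Then $\theta$ is regular, since otherwise $\theta$-compactness would give an element above cofinally many $u_\alpha$ and below every $v_j$.

For each $\alpha<\kappa^+$ fix an injection $e_\alpha:\alpha\to\kappa$. By $\theta$-compactness there is a sequence $g_\alpha$ of length $u_\alpha$ with
\[ g_\alpha(u_\gamma)=v_{e_\alpha(\gamma)}\qquad(\gamma<\alpha). \]
Call a coded set $Z$ of sequences \emph{$w$-high} if $g(\lg h)>w$ for all $g,h\in Z$ with $\lg h<\lg g$. A finite set of $g_\alpha$'s is $w$-high for every $w\in J$. Hence
\[ \{g_\alpha\in Z:\alpha<\kappa^+\}\cup\{Z\text{ is }u_\beta\text{-high}:\beta<\theta\} \]
is a type in the variable $Z$, of cardinality $\theta$. Let $Z_j$ $(j<\kappa)$ converge to it.

Since $\theta$ is regular and larger than $\kappa$, a single threshold $j_0$ serves for unboundedly many $\beta$. So for $j\geq j_0$, the set $Z_j$ is $w$-high for every $w\in J$. Each $g_\alpha$ lies in one of these $\kappa$ sets. Fix $j\geq j_0$ such that $A=\{\alpha<\kappa^+:g_\alpha\in Z_j\}$ has cardinality $\kappa^+$. By overspill, $Z_j$ is $v_k$-high for some $k<\kappa$.

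Choose $\alpha\in A$ with $|A\cap\alpha|=\kappa$. As $e_\alpha$ is injective, some $\gamma\in A\cap\alpha$ has $e_\alpha(\gamma)\geq k$. Then $g_\alpha(\lg g_\gamma)=v_{e_\alpha(\gamma)}\leq v_k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:compact}]
Let $p$ have cardinality $\theta$, and let $z_j$ $(j<\kappa)$ converge to $p$. By the two claims, the regular cardinal $\kappa$ exceeds $\theta$. So some $j<\kappa$ is past the thresholds of all formulas of $p$, and $z_j$ realizes $p$.
\end{proof}

\begin{disc}\label{d:compare}
Coding approximate realizations into one sequence goes back to \cite[VI.2]{ShC}, and Lemma \ref{l:interp} is a variant of the recursion in \cite[Theorem 4.1]{MS1} and \cite[Theorem 2.4]{U1}. The use of a coloring of pairs from $\kappa^+$, here given by the $e_\alpha$, comes from \cite[\S8]{MS1}.

The saving comes from two changes. First, the lengths $u_\alpha$ are fixed in advance. Every application of the lemma then concerns the same cut, and we do not need the uniqueness theorem for lower cofinalities \cite[Theorem 3.2]{U1}. Second, we use the recursion to approximate types that we cannot yet realize. The asymmetric case then consists of writing down one type. The earlier proof builds for this case a path in a special tree of coherent partial colorings, subject to six conditions \cite[Lemma 3.6]{U1}.
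\end{disc}

\section{Theories with $SOP_2$ are maximal}\label{s:max}

As in \cite{MS1,MS2}, we use an $SOP_2$ formula to find upper bounds of chains. We first prune its tree of parameters so that each tuple satisfies only finitely many instances. This gives upper bounds even when the lengths in a chain are not known to be bounded, and so avoids a detour through linear orders.

\begin{claim}\label{c:prune}
Suppose $\varphi(x,y)$ witnesses $SOP_2$ in a countable theory. Then there are witnesses $a_\eta$ $(\eta\in\omega^{<\omega})$ in a countable model $M$ such that, for every tuple $d$ from $M$, the set $\{\eta:M\models\varphi(d,a_\eta)\}$ is a finite chain.
\end{claim}

\begin{proof}
Start with any witnesses indexed by $\omega^{<\omega}$ in a countable $M$. List the tuples of length $\lg(x)$ as $d_k$ $(k<\omega)$. Each set $C_k=\{\eta:M\models\varphi(d_k,a_\eta)\}$ is a chain. If $C_k$ has a member of length greater than $k$, then all such members extend a single node of length $k+1$. Delete that node and its extensions. At most one cone is deleted for each $k$, so the remaining tree is isomorphic to $\omega^{<\omega}$. It meets $C_k$ only in nodes of length at most $k$.
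\end{proof}

\begin{theorem}\label{t:max}
Let $T$ have $SOP_2$ and let $T_0$ be any theory. A single theory $T_*$ witnesses $T_0\tlf^*_\lambda T$ for all $\lambda>|T|+|T_0|$.
\end{theorem}

\begin{proof}
We may assume that the two vocabularies are relational, and disjoint from each other and from that of arithmetic. Let $\varphi(x,y)$ witness $SOP_2$. Add a predicate $Q$ and a tuple $F$ of $\lg(y)$ unary function symbols. Consider these axioms:
\begin{enumerate}
\item[(a)] $PA^*$, the theory $T$, and the theory $T_0$ relativized to $Q$;
\item[(b)] for each $k<\omega$: if $s_0,\dots,s_k$ are pairwise comparable sequences, then $\exists x\bigwedge_{i\leq k}\varphi(x,F(s_i))$;
\item[(c)] for every $x$, the sequences $s$ satisfying $\varphi(x,F(s))$ have a common extension.
\end{enumerate}
Any finitely many of them involve only countable reducts of $T$ and $T_0$, and hold in an expansion of the standard natural numbers. Indeed, copy the model from Claim \ref{c:prune} onto $\omega$, put $F(\eta)=a_\eta$, and copy a finite or countable model of the reduct of $T_0$ onto a subset $Q$. So the axioms have a completion $T_*$, of cardinality $|T|+|T_0|$.

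Suppose $N\models T_*$ has a $\lambda$-saturated $T$-part. Let $C$ be a chain of fewer than $\lambda$ sequences. By (b), $\{\varphi(x,F(s)):s\in C\}$ is a type of the $T$-part, so it is realized. By (c), the members of $C$ have a common extension. Thus $N$ has $\lambda$-treetops. By Theorem \ref{t:compact}, $N$ is $\lambda$-saturated, and hence so is its $T_0$-part.
\end{proof}

\section{Symmetric cuts in models of arithmetic}\label{s:pa}

Pabion \cite{Pa} showed that, for uncountable $\lambda$, a model of $PA$ is $\lambda$-saturated when its order is. In this section we derive the improvements obtained in \cite{MS2}. They are not needed for the main theorem.

For infinite regular $\kappa$, a \emph{$(\kappa,\kappa)$-cut} consists of a strictly increasing $\kappa$-sequence lying below a strictly decreasing $\kappa$-sequence, with no element between them. The passage from trees to intervals below is the usual one; compare \cite[Lemma 2.2]{U1}.

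\begin{theorem}\label{t:pa}
Let $N\models PA$ and let $\lambda$ be uncountable. Then $N$ is $\lambda$-saturated if and only if $\cf(N,<)\geq\lambda$ and $N$ has no $(\kappa,\kappa)$-cut with $\kappa<\lambda$.
\end{theorem}

\begin{proof}
Necessity is clear. For sufficiency we verify $\lambda$-treetops. Passing to a cofinal subchain, it is enough to bound an increasing chain $s_\alpha$ $(\alpha<\kappa)$ with $\kappa<\lambda$ regular. By the assumption on cofinality, there are $e$ and $n\geq2$ exceeding all the lengths and all the entries, respectively.

Identify the numbers below $n^e$ with their $e$-digit expansions in base $n$, leading digit first. Those extending $s_\alpha$ form a nonempty closed interval, and these intervals decrease. If either endpoint is eventually constant, it is a common point. Otherwise both endpoints are strictly monotone along a cofinal subsequence, and there is a common point because $N$ has no $(\kappa,\kappa)$-cut. The expansion of a common point extends every $s_\alpha$.
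\end{proof}

For bounded induction, $I\Delta_0$, we must check that the codes exist. We use the standard fact that the graph of exponentiation has a $\Delta_0$ definition whose usual properties, other than totality, are provable in $I\Delta_0$ \cite[Chapter V]{HP}. So if $m^e$ exists, then sequences of length at most $e$ with entries below $m$ can be coded by their lengths and base $m$ values. Reading, changing and padding their entries are $\Delta_0$ operations.

\begin{theorem}
Let $N\models I\Delta_0$, suppose $\{a^k:k<\omega\}$ is bounded for every $a\in N$, and let $\lambda$ be uncountable. Then all the initial segments $[0,a)$, with $+$ and $\cdot$ as relations, are $\lambda$-saturated if and only if $N$ has no $(\kappa,\kappa)$-cut with $\kappa<\lambda$.
\end{theorem}

\begin{proof}
Again necessity is clear. Call a type \emph{bounded} if it consists of $\Delta_0$ formulas and includes one of the form $x<n$. It suffices to realize each bounded type $p$ of infinite cardinality $\theta<\lambda$, assuming that all smaller bounded types are realized.

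Let $n\geq2$ bound $p$, and let $c$ exceed all standard powers of $n$. By $\Delta_0$ induction there is a nonstandard $e$ such that $n^e$ and $2^{be}$ exist and are at most $c$, where $b=(e+1)^{e+1}$. Choose the $u_\alpha$ of \S\ref{s:core} so that $u_\alpha+k<e$ for all $k<\omega$. For $\theta=\omega$, take $u_\alpha=\alpha$. For $\theta>\omega$, each choice realizes a bounded type of cardinality less than $\theta$. Then $J\neq N$, and we may take $v_0<e$.

Now follow \S\ref{s:core}, intersecting the sets defined by $p$ with $[0,n)$. The $g_\alpha$ have codes below $b$, so the variable $Z$ may be restricted to binary codes below $2^b$. The three applications of Lemma \ref{l:interp} involve sequences of length at most $e$ with entries below $n$, below $e+1$, and below $2^b$. In each case the required power exists, and the nested intervals in the proof of Theorem \ref{t:pa} supply the common extension. All types to which compactness is applied are bounded, and all sets to which overspill is applied are $\Delta_0$. So the proof realizes $p$.
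\end{proof}

\section{Maximal theories have $SOP_2$}\label{s:converse}

We now prove the converse. The plan is that of D\v{z}amonja and Shelah \cite{DS}: realize types of $T$ one at a time while keeping a cut undefinable. We use a branch of a tree in place of their cut. The idea of a tree of elementary maps is also theirs. An omitting types argument lets us work with a tree of height $\omega$ whose maps have finite domains.

The \emph{shape} of a finite tuple from $\omega^{<\omega}$ is its quantifier-free type in the language with $\tleq$, the meet $\wedge$, and the lexicographic order. We list finite sets of nodes lexicographically.

\begin{fact}[\cite{TT}; see also \cite{KKS}]\label{f:model}
Given elements $b_\eta$ $(\eta\in\omega^{<\omega})$ of any structure, there are elements $e_\eta$ of an elementary extension such that:
\begin{enumerate}
\item the type of $(e_{\eta_0},\dots,e_{\eta_k})$ depends only on the shape of $(\eta_0,\dots,\eta_k)$;
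\item each formula in that type holds of some $(b_{\nu_0},\dots,b_{\nu_k})$ whose indices have the same shape.
\end{enumerate}
\end{fact}

An \emph{$n$-chain} is a strictly increasing $n$-tuple of nodes. The next lemma is a form of the implication from $SOP_2''$ to $SOP_2$ of Shelah and Usvyatsov \cite{SU}. We prove it by minimizing the number of branches, in the spirit of \cite[Theorem 4.8]{CR}.

\begin{lemma}\label{l:tree}
Let $T$ be $NSOP_2$, let $n\geq1$, and let $\varphi(x,a_\sigma)$ be instances of one formula, indexed by the $n$-chains $\sigma$ of $2^{<\omega}$. Call a set $S$ of nodes \emph{consistent} if $\{\varphi(x,a_\sigma):\sigma\text{ an $n$-chain in }S\}$ is consistent. If every finite linearly ordered set is consistent, then some consistent set is order-isomorphic to $2^{\leq n}$.
\end{lemma}

\begin{proof}
Suppose every order-isomorphic copy of $2^{\leq n}$ is inconsistent.

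\step{Step 1: Indiscernibility.} Restrict to a copy of $\omega^{<\omega}$. Expand a model of $T$ containing the parameters by a sort for the nodes and by functions giving $\sigma\mapsto a_\sigma$. Apply Fact \ref{f:model} to the nodes themselves, and evaluate these functions on the $e_\eta$ to get new parameters $a_\sigma$. Now the consistency of a finite set depends only on its shape. By clause (2), linearly ordered sets remain consistent, and copies of $2^{\leq n}$ remain inconsistent. From here on we work in $2^{<\omega}\subseteq\omega^{<\omega}$.

\step{Step 2: A minimal inconsistent set.} Call $S$ \emph{sparse} if the meet of two incomparable members of $S$ never lies in $S$. Inserting a $0$ before each entry gives a sparse copy of $2^{\leq n}$. So we may choose a finite, sparse, inconsistent $S$ whose number $m$ of maximal elements is least. Necessarily $m\geq2$.

Let $\rho$ be a longest meet of two distinct maximal elements of $S$. Then $\rho\notin S$, and the members of $S$ extending $\rho\cat0$ and $\rho\cat1$ form two nonempty chains $U$ and $U'$. Let $S_0=S\setminus(U\cup U')$. No member of $S_0$ extends $\rho$. Therefore:
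\begin{quote}
$(*)$ all nodes extending $\rho$ have the same meet with a given member of $S_0$, and the same position relative to it in both orders.
\end{quote}
In particular, if $C$ is a finite nonempty chain of nodes extending $\rho$, then $S_0\cup C$ is sparse and has $m-1$ maximal elements. So $S_0\cup C$ is consistent.

\step{Step 3: Finding $SOP_2$.} Lengthen $U$ or $U'$ so that both have the same size $d$. The set $S_0\cup U\cup U'$ remains inconsistent. For $t\in2^{<\omega}$ and $\epsilon<2$ define
\[ r_\emptyset=\rho,\qquad r_{t\cat\epsilon}=r_t\cat0^{d+1}\cat\epsilon,\qquad U_t=\{r_t\cat0^i:1\leq i\leq d\}. \]
Let $\chi_t(x)$ be the conjunction of the $\varphi(x,a_\sigma)$ over all $n$-chains $\sigma$ in $S_0\cup U_t$. By $(*)$, these are instances of a single formula. By Step 2, they are consistent along branches.

If $t,t'$ are incomparable, then by $(*)$ the set $S_0\cup U_t\cup U_{t'}$ has the shape of $S_0\cup U\cup U'$, and so is inconsistent. Each of its $n$-chains lies in $S_0\cup U_t$ or in $S_0\cup U_{t'}$. Hence $\chi_t\wedge\chi_{t'}$ is inconsistent. So $T$ has $SOP_2$, a contradiction.
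\end{proof}

Let $T_{tr}$ be the theory of $(2^{<\omega},\tleq)$. A \emph{path} in a model of $T_{tr}$ is a downward closed, linearly ordered subset, possibly empty.

\begin{defn}
Suppose $M$ interprets a model $P$ of $T_{tr}$. An increasing family $\bar c=\langle c_\alpha:\alpha<\kappa\rangle$ in $P$ is \emph{free in $M$} if no path definable in $M$ contains every $c_\alpha$.
\end{defn}

In this case each definable path contains only boundedly many $c_\alpha$. Also $\bar c$ has no upper bound, since the predecessors of an element form a definable path. Freeness is preserved in unions of elementary chains.

\begin{lemma}\label{l:step}
Let $T$ be $NSOP_2$ and let $\kappa>|T|$ be regular. Let $M$ have cardinality $\kappa$, with Skolem functions, in a vocabulary of size less than $\kappa$. Suppose $M$ interprets $T$ and $T_{tr}$ without parameters, and $\bar c=\langle c_\alpha:\alpha<\kappa\rangle$ is free in $M$. Then any complete $\tau(T)$-type $p(x)$ over the $T$-part of $M$ is realized in some $M'\succeq M$ of cardinality $\kappa$ in which $\bar c$ is free.
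\end{lemma}

\begin{proof}
Work in a monster model extending $M$. We identify formulas of $T$ with their translations, which include the condition that $x$ lies in the $T$-part. A \emph{path formula} is a formula $\psi(z,x)$ over $M$ which defines a path for every value of $x$. Thus $\psi(c_\beta,x)$ implies $\psi(c_\alpha,x)$ when $\alpha<\beta$. We want to add to $p$ one formula $\neg\psi(c_\alpha,x)$ for each path formula $\psi$.

\step{Step 1: Forced formulas.} Let $\varphi(x,y)$ be a formula of $T$, and let $\delta(x)$ be a formula over $M$. Say that:
\begin{itemize}
\item $\delta$ is \emph{$(\varphi,0)$-forced} if it follows from an instance of $\varphi$ belonging to $p$;
\item $\delta$ is \emph{$(\varphi,n+1)$-forced} if there is a path formula $\psi$ such that $\delta(x)\vee\psi(c_\alpha,x)$ is $(\varphi,n)$-forced for every $\alpha<\kappa$.
\end{itemize}
Call $\delta$ \emph{forced} if it is $(\varphi,n)$-forced for some $\varphi$ and $n<\omega$. By induction on $n$, consequences of $(\varphi,n)$-forced formulas are $(\varphi,n)$-forced.

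If $\delta$ is not forced and $\psi$ is a path formula, then $\delta(x)\vee\psi(c_\alpha,x)$ is not forced for all large $\alpha$. Indeed, for each pair $(\varphi,n)$ it fails to be $(\varphi,n)$-forced for some $\alpha$, and hence for all larger $\alpha$. There are fewer than $\kappa$ such pairs, and $\kappa$ is regular.

\step{Step 2: The false formula is not forced.} Suppose it is $(\varphi,n)$-forced. As $p$ is consistent, $n\geq1$. Unwinding the definition gives path formulas $\psi_s$ $(s\in\kappa^{<n})$ and formulas $\varphi(x,a_s)\in p$ $(s\in\kappa^n)$ such that
\begin{equation}\label{e:one}
\varphi(x,a_s)\vdash\bigvee_{k<n}\psi_{s\rstr k}(c_{s(k)},x).
\end{equation}
Choose ordinals $\alpha_0<\alpha_1<\cdots$ and finite sets $A_0\subseteq A_1\subseteq\cdots\subseteq M$ so that:
\begin{itemize}
\item $A_i$ contains $c_{\alpha_i}$ and all parameters in those $\psi_s$ and $a_s$ for which $s$ takes values in $\{\alpha_0,\dots,\alpha_i\}$;
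\item $c_{\alpha_{i+1}}$ lies in no path definable over $A_i$.
\end{itemize}
This is possible because there are fewer than $\kappa$ paths definable over $A_i$, and each contains only boundedly many $c_\alpha$.

No formula in $\operatorname{tp}(c_{\alpha_{i+1}}/A_i)$ defines a chain, since the downward closure of a chain is a path. By compactness, this type has two incomparable realizations. We can therefore choose elementary maps $h_\eta$ with domain $A_{\lg\eta}$ $(\eta\in2^{<\omega})$, starting with the identity and increasing along branches, such that $h_{\eta\cat0}$ and $h_{\eta\cat1}$ send $c_{\alpha_{\lg(\eta)+1}}$ to incomparable elements. Put $d_\eta=h_\eta(c_{\alpha_{\lg\eta}})$. The $d_\eta$ increase along branches, so incomparable indices give incomparable elements.

For a $k$-chain $\sigma=(\eta_0,\dots,\eta_{k-1})$ with $1\leq k\leq n$, let $s=(\alpha_{\lg\eta_0},\dots,\alpha_{\lg\eta_{k-1}})$. Applying $h_{\eta_{k-1}}$ to the parameters, we obtain from $\psi_s$ a formula $\psi_\sigma$ if $k<n$, and from $a_s$ a tuple $a_\sigma$ if $k=n$. For the empty chain we keep $\psi_\emptyset$. By \eqref{e:one}, every $n$-chain $\sigma$ satisfies
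\begin{equation}\label{e:two}
\varphi(x,a_\sigma)\vdash\bigvee_{k<n}\psi_{\sigma\rstr k}(d_{\eta_k},x).
\end{equation}

The formulas $\varphi(x,a_\sigma)$ with $\sigma$ lying at or below a node $\eta$ form the image under $h_\eta$ of a finite subset of $p$, so they are consistent. Lemma \ref{l:tree} gives a copy $S$ of $2^{\leq n}$ and some $b$ satisfying $\varphi(b,a_\sigma)$ for all $n$-chains $\sigma$ in $S$.

Starting from the root of $S$, move upward $n$ times, to nodes $\eta_0,\dots,\eta_{n-1}$, as follows. At move $k$, the current node has two immediate successors $\nu,\nu'$ in $S$. The path defined by $\psi_{(\eta_0,\dots,\eta_{k-1})}(z,b)$ cannot contain both $d_\nu$ and $d_{\nu'}$. Choose $\eta_k\in\{\nu,\nu'\}$ so that it omits $d_{\eta_k}$. The resulting $n$-chain contradicts \eqref{e:two}.

\step{Step 3: Realizing the type.} List the path formulas as $\psi_\xi$ $(\xi<\kappa)$. Recursively choose $\beta_\xi<\kappa$ so that no finite disjunction of the formulas $\psi_\xi(c_{\beta_\xi},x)$ is forced. Step 2 deals with the empty disjunction. At each stage there are fewer than $\kappa$ earlier disjunctions, so by Step 1 any large enough $\beta_\xi$ will do.

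As $p$ is closed under conjunction, every formula over $M$ implied by $p$ is forced. So $p\cup\{\neg\psi_\xi(c_{\beta_\xi},x):\xi<\kappa\}$ is consistent. Let $b$ realize it, and let $M'$ be the Skolem hull of $M$ and $b$.

Any path definable in $M'$ is defined by $\psi(z,b)$ for some $\psi(z,x)$ over $M$. After conjoining ``$\psi(\cdot,x)$ defines a path'', we may assume that $\psi$ is some $\psi_\xi$. The path then omits $c_{\beta_\xi}$. So $\bar c$ is free in $M'$.
\end{proof}

\begin{theorem}\label{t:nonmax}
Let $T$ be $NSOP_2$, and let $\kappa>|T|$ be regular with $2^\kappa=\kappa^+$. Then $T_{tr}\tlf^*_{\kappa^+}T$ fails.
\end{theorem}

\begin{proof}
Let $T_*$ interpret both theories, with $|T_*|\leq\kappa$. We may assume its vocabulary is relational. Take a model of $T_*$ of cardinality $\kappa$.

First we shrink the vocabulary. Assign distinct elements $d_R$ to the symbols $R$. For each $k$, let $E_k$ be the set of tuples $(d_R,\bar a)$ such that $R$ is $k$-ary and $R(\bar a)$ holds. Let $M_0$ have the same universe, with the relations $E_k$, the domains and relations of the two interpreted models, and Skolem functions. Its vocabulary has size less than $\kappa$. In every elementary extension of $M_0$, the formulas $E_k(d_R,\bar x)$ define a model of $T_*$ whose two parts are the named ones.

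Next we add a free family. Build a continuous elementary chain $M_\alpha$ $(\alpha\leq\kappa)$ of models of cardinality $\kappa$. Choose $c_\alpha\in M_{\alpha+1}$ above all earlier $c_\beta$ and outside all paths definable over $M_\alpha$. These conditions are finitely satisfiable, because there are arbitrarily large finite antichains above any node, and a path meets an antichain at most once. Then $\bar c$ is free in $M_\kappa$.

Continue the chain to length $\kappa^+$, using Lemma \ref{l:step} at successors and taking unions at limits. There are at most $2^\kappa=\kappa^+$ complete $\tau(T)$-types over the $T$-part of each model, and each extends to a complete type at any later stage. So the usual bookkeeping lets us realize them all. The union has a $\kappa^+$-saturated $T$-part. Its $T_{tr}$-part omits the type $\{c_\alpha\tleq z:\alpha<\kappa\}$, since $\bar c$ is still free.
\end{proof}

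\begin{theorem}\label{t:main}
Every theory with $SOP_2$ is $\tlf^*$-maximal. If $2^\kappa=\kappa^+$ for arbitrarily large regular $\kappa$, in particular under GCH, then every $\tlf^*$-maximal theory has $SOP_2$.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem \ref{t:max}. If $T$ is $NSOP_2$, then by Theorem \ref{t:nonmax} the relation $T_{tr}\tlf^*_\lambda T$ fails for arbitrarily large regular $\lambda$.
\end{proof}

\end{document}
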